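# Two-adic obstructions for near-group categories, and an infinite family of type $G+2|G|$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be an abelian group of order $n$. The near-group ring $G+m$ has basis $G\cup\{X\}$, with $gX=Xg=X$ and $X^2=\sum_g g+mX$. We ask when it is the Grothendieck ring of a fusion category over $\mathbb C$. Unitarity is not assumed.

**Known results.**

- The case $m=0$ always occurs [TY]. The case $m=n-1>0$ occurs exactly when $G\cong\mathbb F_q^\times$. Every other categorifiable case has $m=kn$ with $k\ge1$ ([Si], [O, Appendix A]).
- Radchenko and Wheeler [RW] realized $k=1$ for every $G$ generated by two elements. To my knowledge, the only ring with $k\ge2$ previously known to be categorifiable is $\mathbb Z/3+6$ (see [La], [Iz]).
- Blasco [Bl] and Schopieray–Wang–Yu [SWY] proved that $k=1$ if $n$ and $k$ are both odd.
- By [SWY], building on [Sc2], $k^2\mathfrak f\le n(k^2n+4)$, where $\mathfrak f$ is the conductor of $\mathbb Q(\sqrt{n(k^2n+4)})$. For $\mathbb Z/6$ this still allows infinitely many $k$, for example all $k=2j$ with $6j^2+1$ a square.
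- The full list of possible $m$ was known for elementary abelian 2-groups [O, Sc1], for $\mathbb Z/3$ [La], for $\mathbb Z/4$ [MY], and for certain groups of square order and large 2-rank [SWY].

**New results.**

**Theorem 1.** *Suppose that $G+kn$ is categorifiable, with $k\ge1$.*

*(a) If $n\equiv2\pmod4$, then $k=1$.*

*(b) If $n$ is odd, then $k=1$ or $k\equiv n-1\pmod 4$.*

*(c) If $4\mid n$, the Sylow 2-subgroup of $G$ is cyclic, and $k$ is odd, then $k=1$ or $k\ge n+3$.*

The theorem of [Bl] and [SWY] is statement (b) with modulus 2 in place of 4. We use it for odd $k$ in (b). The second alternative in (b) occurs infinitely often:

**Theorem 2.** *If $G$ is generated by two elements and $n\equiv3\pmod4$, then $G+2n$ is categorifiable.*

Together with the known results, these give two classifications.

**Corollary 3.** *Let $G$ be generated by two elements, for example cyclic.*

1. *If $n\equiv2\pmod 4$, then $G+m$ is categorifiable if and only if $m\in\{0,n\}$, or $G\cong\mathbb F_q^\times$ and $m=n-1$.*
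2. *If $4\nmid n$, then $G+2n$ is categorifiable if and only if $n\equiv3\pmod4$.*

The general problem remains open for $4\mid n$, and for odd $n$ with $k\ge4$ and $k\equiv n-1\pmod4$.

As in [Bl, Sc2, SWY], we use Galois symmetry and Frobenius–Schur indicators in the Drinfeld center. The additional tool is that the 2-part of the modular group preserves the principal 2-block of the center, with controlled denominators (Section 3). This is modelled on Brauer's block theory. Congruences for traces of rotation operators also appear in the proof of the Cauchy theorem in [BNRW].

## 2. Preliminaries

Let $\mathcal C$ have type $G+kn$. After Galois conjugation we may assume that it is spherical with positive dimensions [Sc1, Lemma 3.1]. Put $d=\dim X$, $D=\dim\mathcal C$ and $\Delta=n(k^2n+4)$. Then
$$d^2=n(1+kd),\qquad D=n(2+kd)=d\sqrt\Delta .$$

Let $\mathcal Z$ be the center of $\mathcal C$, with forgetful functor $F$, induction functor $I$, dimensions $d_Y$, twists $\theta_Y$ and Grothendieck ring $K$. We take the simple objects as an orthonormal basis of $K\otimes\mathbb C$.

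### The modular representation

Let $\rho$ be the canonical unitary representation of $SL_2(\mathbb Z)$ on $K\otimes \mathbb C$. Write
$$S=\rho\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad T=\rho\begin{pmatrix}1&1\\0&1\end{pmatrix}=\operatorname{diag}(\theta_Y),\quad L=\rho\begin{pmatrix}1&0\\1&1\end{pmatrix}=S^{-1}T^{-1}S.$$
Thus $S_{\mathbf 1,Y}=d_Y/D$. The characters of $K$ are $\lambda_r(V)=\overline{S_{V,r}}/S_{\mathbf 1,r}$ for $r$ simple. We use three standard facts.

**(M1)** [NS2] The representation $\rho$ factors through $SL_2(\mathbb Z/M)$ for some $M$, and has entries in $\mathbb Q(\zeta_M)$.

Take $M=2^\alpha M'$ with $M'$ odd and $\alpha\ge3$. Then $SL_2(\mathbb Z/M)=\Gamma_2\times\Gamma_{\rm odd}$. Accordingly we write $S=S_2S_{\rm odd}$, and likewise for $T$ and $L$. Let $\Pi_\mu$ be the projection onto the $\mu$-eigenspace of $T_2$.

**(M2)** [DLN, Theorem II] For a unit $u$ modulo $M$, let $\sigma_u(\zeta_M)=\zeta_M^u$ and $\delta_u=\rho(\operatorname{diag}(u,u^{-1}))$. Then
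$$\sigma_u(\rho(\gamma))=\rho\big(\operatorname{diag}(u,1)\,\gamma\,\operatorname{diag}(u,1)^{-1}\big).$$
Moreover $\delta_u^{-1}Y=\pm\sigma_uY$ for a permutation $Y\mapsto\sigma_uY$ of the simple objects, with $\lambda_{\sigma_uY}=\sigma_u\circ\lambda_Y$ and $\theta_{\sigma_uY}=\theta_Y^{u^2}$. In particular, $\rho(\Gamma_2)$ has entries in $\mathbb Q(\zeta_{2^\alpha})$.

**(M3)** [NS2, §§2, 5] Apply the theory of generalized Frobenius–Schur indicators to the spherical category $\mathcal Z$, whose center is $\mathcal Z\boxtimes\mathcal Z^{\rm rev}$. For each object $V$ of $\mathcal Z$ and each nonzero column vector $x\in\mathbb Z^2$, it gives a matrix $W_x(V)$ of algebraic integers, indexed by the simple objects, such that:

- $W_{(0,1)}(V)$ is multiplication by $V$, and $W_{\gamma x}(V)=\rho(\gamma)W_x(V)\rho(\gamma)^{-1}$;
- $W_{qx}(V)=W_x(V^{\otimes q})$ for $q\ge1$;
- for $p\ge1$ we have $W_{(l,p)}(V)_{ab}=\operatorname{Tr}(R^l)$, where $R$ is an operator on $\operatorname{Hom}(a\otimes b^*,V^{\otimes p})$ with $R^p=\theta_a/\theta_b$.

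For primitive $x$, the matrix $W_x(V)$ is therefore additive in $V$ and depends only on $x$ modulo $M$. We extend it linearly in $V$. Note that $W_{(1,0)}(V)=\operatorname{diag}(\lambda_r(V))$.

### The center of a near-group category

We use [SWY, §3.1 and Proposition 3.1]. There is a connected étale algebra $z=\mathbf 1\oplus B$ in $\mathcal Z$ whose local modules form the ribbon category $\mathcal Z(\mathrm{Vec}_G)$. Let $U(g,\phi)\in\mathcal Z$ be the object underlying the local module $(g,\phi)\in G\times\widehat G$. Then $I(g)=\bigoplus_\phi U(g,\phi)$. These $n$ summands can be relabelled $C_{g,h}$, for $h\in G$, so that $F(C_{g,h})=g+h+kX$ and the following hold.

- For $g\ne h$, the object $C_{g,h}=C_{h,g}$ is simple.
- $C_{g,g}=A_g\oplus B_g$ is a sum of two distinct simple objects. Their images are $g+\ell X$ and $g+\ell'X$, where $\ell\le\ell'$ depend on $g$ and $\ell+\ell'=k$. Here $A_0=\mathbf 1$ and $B_0=B$.
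- The twists of all these objects are $n$-th roots of unity.
- Every other simple object $Y$ has $F(Y)=b_YX$. We call such objects *pure*.

We do not assume that $A_g$ is invertible.

The map $U$ intertwines the modular representation $\rho^0$ of $\mathcal Z(\mathrm{Vec}_G)$ with $\rho$ [KO, Theorem 4.1]. Hence the orthogonal complement $\mathcal U$ of its image is a subrepresentation. It is spanned by the pure objects and the vectors $y_g=A_g-B_g$.

Put $y=y_0=\mathbf 1-B$, so that $Ty=y$. For simple $Y$, let
$$a_Y=\sum_g[FY:g],\qquad b_Y=[FY:X],\qquad w_Y=2b_Y-ka_Y.$$
The intertwining property gives $Sz=\frac1n\sum_Y a_YY$. Since $y=2\cdot\mathbf 1-z$, we obtain
$$Sy=\frac1{\sqrt\Delta}\sum_Yw_YY,\qquad (Sy,y)=-\frac{2k}{\sqrt\Delta}\ne0. \tag{1}$$

Let $\nu=\nu_2(X)=\pm1$. By [NS1, Theorem 4.1], $\sum_Y[FY:V]d_Y\theta_Y^2=D\nu_2(V)$ for $V\in\mathcal C$. Also $(T^2Sy,Sy)=2(T^2Sy,S\mathbf 1)$, because $Sz\perp\mathcal U$. Therefore
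$$(L^{-2}y,y)=\frac1\Delta\sum_Yw_Y^2\theta_Y^2=\frac{2\,(2\nu-k|G[2]|)}{\sqrt\Delta}, \tag{2}$$
where $G[2]$ is the 2-torsion subgroup.

By (1) and (M2), $\delta_uy=\big(\sigma_u(\sqrt\Delta)/\sqrt\Delta\big)y$. Let $\chi$ be the restriction of this quadratic character to $(\mathbb Z/2^\alpha)^\times$. It has conductor 4 if $\Delta\equiv12\pmod{16}$, and conductor 8 if $\Delta\equiv8\pmod{16}$.

Since $\Gamma_{\rm odd}$ commutes with $\Pi_1$, equations (1) and (2) imply
$$\Pi_1S_2y\neq0,\qquad\text{and}\qquad \Pi_1L_2^2y\ne0\ \text{ if }\ k|G[2]|\neq2. \tag{3}$$

## 3. The principal 2-block

In Sections 3–6 we assume that $kn$ is even. Fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_2$, with valuation $v$ normalized by $v(2)=1$. From now on, *integral*, *unit* and congruences without a stated modulus refer to this valuation and its maximal ideal.

We have $d\equiv n$. So $V\mapsto d_V$ reduces to a homomorphism $K\to\mathbb F_2$. Define the principal block
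$$\mathcal B=\{r\text{ simple}:\ \lambda_r(V)\equiv d_V\text{ for all }V\in K\}.$$
It contains $\mathbf 1$. It also contains $B$, since $\lambda_B(Y)=a_Y-b_Yd/(1+kd)$ and $kd\equiv0$.

**Proposition 4.** *The group $\Gamma_2$ preserves the span of $\mathcal B$.*

*Proof.* The ring $K\otimes\mathbb Z_2$ is a product of local rings. Let $e$ be the identity of the factor belonging to the homomorphism $K\to\mathbb F_2$ above. Then $E=W_{(1,0)}(e)$ is the projection onto the span of $\mathcal B$.

Suppose the unit $u$ is congruent to a power of 2 modulo $M'$. Then $\sigma_u$ lies in the decomposition group at 2, so it preserves $\mathcal B$. Thus $\delta_u$ commutes with $E$, and for primitive $x$,
$$W_x(e)=E\quad\text{if }x\equiv(u,0)\pmod M. \tag{4}$$

Fix simple objects $a,b$. For $p\geq1$ put
$$\varphi(l,p)=W_x(e)_{ab}-E_{ab},\qquad x=(l,p)/\gcd(l,p).$$
Choose $s$ with $2^s\equiv1\pmod{M'}$. Put $p=2^sM$, and choose $\omega$ with $\omega^p=\theta_a/\theta_b$. Let $\sum'$ denote summation over $0\le l<p$ with $l\equiv1\pmod{M'}$.

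If $\xi^p=1$, then $\sum'\xi^l$ equals $0$ or $2^{s+\alpha}\xi$. Apply this to the eigenvalues of $\omega^{-1}R$ in (M3). It shows that $\sum'W_{(l,p)}(V)_{ab}\,\omega^{-l}$ is divisible by $2^s$ for every object $V$. The sum $\sum'E_{ab}\,\omega^{-l}$ is also divisible by $2^s$, since $E_{ab}=0$ unless $a=b$.

Classes of objects are dense in $K\otimes\mathbb Z_2$. Let $V$ tend to $e$, so that each $V^{\otimes q}$ also tends to $e$. By (M3),
$$v\Big(\sum\nolimits'\varphi(l,p)\,\omega^{-l}\Big)\ge s.$$
By (4), the terms with $2^s\nmid l$ vanish. Also $\varphi(2^sj,p)=\varphi(j,M)$. So for every $M$-th root $\eta$ of $\theta_a/\theta_b$, the sum
$$\sum_{\substack{0\le j<M\\ j\equiv1\ (M')}}\varphi(j,M)\,\eta^{-j}$$
has valuation at least $s$. This sum does not depend on $s$, which can be arbitrarily large, so it is zero. As there are $M$ choices of $\eta$, all its coefficients vanish.

Take $j=2^\alpha u$ with $j\equiv1\pmod{M'}$. Since $a,b$ were arbitrary, $W_{(u,M')}(e)=E$. Choose $\gamma=(\gamma_2,\operatorname{diag}(u,u^{-1}))\in\Gamma_2\times\Gamma_{\rm odd}$ with first column $(u,M')$. Then $\rho(\gamma)$ commutes with $E$. So does its odd component, and hence so does $\rho(\gamma_2)$.

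The lower left entry of $\gamma_2$ is odd. Thus $\gamma_2$ and the upper triangular matrices generate $\Gamma_2$. The upper triangular matrices commute with $E$ by the second paragraph and because $T_2$ is diagonal. ∎

**Proposition 5.** *Let $\gamma\in\Gamma_2$ and put $\xi(a,r)=D\rho(\gamma)_{ar}/d_r$.*

1. *For all simple $a,r$, both $\xi(a,r)$ and $D\rho(\gamma)_{ar}/d_a$ are integral.*
2. *There is an integral $\kappa$ such that $\xi(a,r)\equiv\kappa d_a$ for all $a,r\in\mathcal B$.*

*Proof.* Put $V_r=\sum_Y\lambda_r(Y^*)Y$. By unitarity of $S$, the matrix $W_{(1,0)}(V_r)$ is $D^2/d_r^2$ times the projection onto $r$. So, for $x$ congruent to the first column of $\gamma$,
$$W_x(V_r)_{aa}=|\xi(a,r)|^2 .$$
The left side is integral. For $r\in\mathcal B$ it is congruent to $W_x(V_{\mathbf 1})_{aa}$.

For nonzero $t\in\mathbb Q(\zeta_{2^\alpha})$ we have $\bar t/t\equiv1$, because 2 is totally ramified in this field. Since $D/d_r$ is real, it follows that $\xi(a,r)$ is integral and congruent to its complex conjugate. For $r\in\mathcal B$ we get $\xi(a,r)^2\equiv\xi(a,\mathbf 1)^2$, and hence $\xi(a,r)\equiv\xi(a,\mathbf 1)$.

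Define $\xi'$ in the same way from $\gamma^{-1}$. Then $D\rho(\gamma)_{ar}/d_a=\overline{\xi'(r,a)}$ is integral. For $a\in\mathcal B$,
$$\xi(a,\mathbf 1)=d_a\,\overline{\xi'(\mathbf 1,a)}\equiv d_a\,\xi'(\mathbf 1,\mathbf 1).\qquad∎$$

The proof of part 1 applies equally to $\mathcal Z(\mathrm{Vec}_G)$. Thus
$$n\rho^0(\gamma)\text{ has integral entries for }\gamma\in\Gamma_2. \tag{5}$$

Let $\mathcal V=\mathcal U\cap\operatorname{span}\mathcal B$. By Proposition 4, this is a representation of $\Gamma_2$ containing $y$. It has an orthonormal basis consisting of the pure objects in $\mathcal B$ and the vectors $y_g/\sqrt2$ with $A_g,B_g\in\mathcal B$.

## 4. A lemma on $SL_2(\mathbb Z/2^\alpha)$

In this section we drop the subscript 2 from $S_2,T_2,L_2$. Let $H$ be a finite-dimensional unitary representation of $\Gamma_2$, and let $\chi$ be a quadratic character of conductor $c\in\{4,8\}$. Put
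$$H^\chi=\{x\in H:\ Tx=x,\ \delta_ux=\chi(u)x\text{ for all }u\}.$$
Let $\Lambda_q$ be the orthogonal projection onto the vectors fixed by $L^q$. Part 1 below is a finite form of a familiar computation in Atkin–Lehner–Li theory.

**Lemma 6.**

1. *For $x\in H^\chi$ we have $\|\Lambda_cx\|^2=c\,\|\Pi_1Sx\|^2$. If $\Pi_1S$ is nonzero on $H^\chi$, it has an eigenvector $x\in H^\chi$ with eigenvalue $\beta$, where $\beta^2=\pm1/c$ and $T^cSx=Sx$.*
2. *Suppose $c=4$ and $\Pi_1L^2$ is nonzero on $H^\chi$. Then, for some primitive 8th root of unity $\mu$, the operator $\Pi_\mu S\Pi_\mu$ has eigenvalue $\mu^{-2}/2$.*

*Proof.* If $u=1+jt$ is a unit, matrix multiplication gives
$$T^tL^j=L^{j/u}\delta_uT^{t/u}. \tag{6}$$
This has two consequences on $H^\chi$. First, $\Pi_1L^j=\chi(u)\Pi_1L^{j/u}$ for every unit $u\equiv1\pmod j$. Second, $\Lambda_q$ preserves $H^\chi$ when $c\mid q$, because $j\mapsto j/(1+j)$ permutes the multiples of $q$.

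(1) The operator $h=\Pi_1S$ preserves $H^\chi$, and there $h^*=\chi(-1)h$. Moreover,
$$h^*h=\Pi_1S^{-1}\Pi_1S=2^{-\alpha}\sum_{j\bmod 2^\alpha}\Pi_1L^j.$$
For each $2^i<c$ there is a unit $u\equiv1\pmod{2^i}$ with $\chi(u)=-1$. So the terms with $v(j)=i$ sum to zero. The remaining terms give $h^*h=\Lambda_c/c$, which is the norm identity.

Since $h$ is normal, if it is nonzero it has an eigenvector $x$ with eigenvalue $\beta\ne0$. Then $\beta^2=\chi(-1)/c$ and $L^cx=x$. The last equation says $T^cSx=Sx$.

(2) Take $x\in H^\chi$ with $\Pi_1L^2x\ne0$. This vector is the average of $\chi(u)\Pi_1L^{2u}x$ over odd $u$. For an eigenvalue $\xi$ of $L$, the average of $\chi(u)\xi^{2u}$ vanishes unless $\xi^4=-1$. Hence $(\Lambda_8-\Lambda_4)x$ is a nonzero vector of
$$H'=\{x':\ Tx'=x',\ \delta_{-1}x'=-x',\ L^4x'=-x'\}.$$
For $x'\in H'$, equation (6) gives $T^{-1}L^2x'=-L^{-2}x'=L^2x'$. So $L^2$ preserves $H'$. Choose $0\neq x_0\in H'$ with $L^{-2}x_0=\mu^2x_0$, where $\mu$ has order 8.

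Put $x_1=Sx_0$ and $x_2=Tx_1$. Then $T^2x_1=\mu^2x_1$ and $Sx_1=-x_0$. The relation $STS=T^{-1}ST^{-1}$ gives $Sx_2=\mu^{-2}x_2$.

The vectors $x_\pm=x_1\pm\mu^{-1}x_2$ satisfy $Tx_\pm=\pm\mu x_\pm$. After replacing $\mu$ by $-\mu$ if necessary, $x_+\ne0$. Finally,
$$Sx_+=-x_0+\tfrac12\mu^{-2}(x_+-x_-),$$
so $\Pi_\mu Sx_+=\frac12\mu^{-2}x_+$. ∎

## 5. Proof of Theorem 1(a) and (b)

We apply Lemma 6 to $H=\mathcal V$, noting that $y\in\mathcal V^\chi$.

### Part (a)

Let $n\equiv2\pmod4$. Then $v(d)=1/2$, so every pure object has dimension congruent to $0$. Proposition 5 gives
$$v\big((S_2)_{ar}\big)>v(d_r/D)\qquad\text{for }a,r\in\mathcal B\text{ with $a$ pure}. \tag{7}$$
If $r$ is also pure, the right side is at least $-v(\sqrt\Delta)$. We use the fact that if all entries of a matrix have valuation greater than $t$, then so do all its eigenvalues.

**Suppose $k>1$ is odd.** Write $n=2n'$. Then $\Delta=4n'(k^2n'+2)\equiv12\pmod{16}$, so $c=4$. By (3) and Lemma 6(2), the operator $\Pi_\mu S_2\Pi_\mu$ on $\mathcal V$ has an eigenvalue of valuation $-1$, for some $\mu$ of order 8.

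The space $\Pi_\mu\mathcal V$ is spanned by pure objects, since all other twists are $n$-th roots of unity. By (7), all entries of this operator have valuation greater than $-1$. This is a contradiction.

**Suppose $k$ is even.** Then $\Delta\equiv8\pmod{16}$, so $c=8$ and $v(D)=2$. By (3) and Lemma 6(1), the operator $\Pi_1S_2$ on $\mathcal V$ has an eigenvalue of valuation $-3/2$. We show that every entry of $S_2$ in the orthonormal basis of $\mathcal V$ has valuation greater than $-3/2$.

- For two pure objects, this is (7).
- For a pure object $Y$ and a vector $y_g/\sqrt2$, the two entries are $\sqrt2\,(S_2)_{A_g,Y}$ and $\sqrt2\,(S_2)_{Y,A_g}$. Both have valuation at least $-1$, by Proposition 5(1).
- For $y_g/\sqrt2$ and $y_h/\sqrt2$, the entry is
$$(S_2y_h)_{A_g}=2(S_2)_{A_g,A_h}-\big(S_2(A_h+B_h)\big)_{A_g}.$$
The first term has valuation at least $1-v(D)=-1$. The second is an entry of $\rho^0$, so it has valuation at least $-1$ by (5).

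This is again a contradiction. Hence $k=1$. ∎

### Part (b)

Let $n$ be odd. If $k$ is odd, then $k=1$ by [Bl] or [SWY]. It remains to exclude two cases:

- $n\equiv3\pmod4$ and $4\mid k$. Here $\Delta\equiv12\pmod{16}$ and $c=4$.
- $n\equiv1\pmod4$ and $k\equiv2\pmod4$. Here $\Delta\equiv8\pmod{16}$ and $c=8$.

In both cases $d$ is a unit and $2v(D)=v(c)$.

*Claim: if $a\in\mathcal B$ and $d_a$ is a unit, then $T_2^ca=a$.*

By (3), there are $x$ and $\beta$ as in Lemma 6(1). Then $D\beta$ is a unit. Choose $x$ with algebraic coordinates, scaled so that all are integral and at least one is a unit. By Proposition 5(2), for $a\in\mathcal B$,
$$(DS_2x)_a\equiv\kappa'd_a,\qquad \kappa'=\kappa\sum_rd_rx_r.$$
The vector $\Pi_1DS_2x=D\beta x$ has a unit coordinate, so $\kappa'$ is a unit. Thus $(S_2x)_a\ne0$ whenever $d_a$ is a unit. Since $T_2^cS_2x=S_2x$, the claim follows.

Now put $f=S_2y=2S_2\mathbf 1-S_2z$. This vector is supported on $\mathcal B$, has coordinates in $\mathbb Q(\zeta_{2^\alpha})$, and satisfies
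$$2=\|f\|^2=\sum_{\mu^c=1}\|\Pi_\mu f\|^2+\sum_{\mu^c\ne1}\|\Pi_\mu f\|^2. \tag{8}$$
We show that both sums have valuation at least 2.

By Proposition 5(1) and (5), $v(|f_a|^2)\ge2-v(c)$ for every $a$. By Lemma 6(1), the first sum equals $\|\Lambda_cy\|^2=c\|\Pi_1f\|^2$. So it has valuation at least 2.

An object $a$ contributing to the second sum is pure, since the other twists have odd order. By the claim, $b_a$ is even. Since $f_a=2(S_2)_{a,\mathbf 1}$, Proposition 5(1) gives $v(|f_a|^2)\ge4-v(c)$. This suffices for $c=4$.

For $c=8$, each $\mu$ in the second sum has order at least 16, so $-\mu=\mu^{u^2}$ for some odd $u$. Since $\delta_uf=\pm f$, we get $\|\Pi_\mu f\|=\|\Pi_{-\mu}f\|$. Pairing $\mu$ with $-\mu$ supplies the missing factor of 2.

Thus (8) gives $v(2)\ge2$, a contradiction. ∎

## 6. Proof of Theorem 1(c)

Assume that the Sylow 2-subgroup $P$ is cyclic of order at least 4, and that $k\le n+2$ is odd. Let $g_0$ be the involution in $G$, and put $Q=k^2n+4$. Write $[\xi]$ for the 2-part of a root of unity $\xi$. By (2), it suffices to prove that
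$$\Sigma:=\sum_Yw_Y^2\theta_Y^2=0,$$
since then $k=\nu=1$.

**Step 1. Every $A_g$ is invertible.** Let $d_1=1+\ell d$ and $d_2=1+\ell'd$ be the dimensions of $A_g$ and $B_g$. The numbers $\lambda_{A_g}(z)=1+d_2/d_1$ and $\lambda_{B_g}(z)=1+d_1/d_2$ are algebraic integers. Hence so is
$$\frac{(d_1-d_2)^2}{d_1d_2}=\frac{n(\ell-\ell')^2}{1+n\ell\ell'}.$$
Thus $1+n\ell\ell'$ divides $(\ell-\ell')^2$, which is nonzero because $k$ is odd. If $\ell>0$, then $1+n(k-1)\le(k-2)^2$, that is, $k\ge n+3$. So $\ell=0$, and the $A_g$ form a group isomorphic to $G$.

**Step 2. Charges.** Define $\phi_h\in\widehat G$ by $U(0,\phi_h)=C_{0,h}$. For $h\ne0$, the intertwining property gives
$$\lambda_{C_{0,h}}(Y)=\sum_g[FY:g]\,\phi_h(g). \tag{9}$$
Symmetry of $S$ gives $\phi_h(g)=\phi_g(h)$. So $\langle g,h\rangle=\phi_h(g)$ is a nondegenerate symmetric bicharacter.

For simple $Y$, the double braiding with $A_g$ is the scalar $\lambda_Y(A_g)=\langle g,\tau\rangle$ for a unique $\tau\in G$, the *charge* of $Y$. Charge is a grading of $\mathcal Z$, and $C_{0,h}$ has charge $h$. From $A_{-h}\otimes C_{0,h}=C_{0,-h}$ we get $\theta_{A_h}=\langle h,h\rangle$. Consequently
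$$\theta_{A_g\otimes Y}=\langle g,g\rangle\langle g,\tau\rangle\,\theta_Y,$$
and $C_{g,h}$ has charge $g+h$ and twist $\langle g,h\rangle$.

Call a charge *even* if it lies in $2G$, and *odd* otherwise. Averaging the orthogonality relations over $G$ gives
$$\sum_{Y\text{ of charge }0}\lambda_r(Y)\overline{\lambda_{r'}(Y)}=\frac{D^2}{n\,d_r^2}\,\#\{g:A_g\otimes r\cong r'\}. \tag{10}$$

**Step 3. Twists.** Put $\{V,V'\}=\prod_r\theta_r^{[V:r][V':r]}$. Let $C=C_{0,\tau}$, and let $Y$ have charge $\tau$ and scalar twist. Vafa's identity ([Va], [BK, §3.1]) is the determinant of the lantern relation. On $\operatorname{Hom}(\mathbf 1,z\otimes z\otimes C^*\otimes Y)$ it reads
$$\theta_Y^{\dim\operatorname{Hom}(z^2,\,C^*Y)}=\{z^2,C^*Y\}\,\{zC,zY\}^2 .$$

Let $R_\tau$ be the charge-$\tau$ part of $I(X)$, and put $\eta_\tau=\{R_\tau,R_\tau\}$. Taking graded pieces of $I(\mathbf 1)\otimes V\cong I(FV)$ gives
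$$z^2=2z+kR_0,\qquad zC=2C+kR_\tau,\qquad C^*C=z+C_{\tau,-\tau}+kR_0.$$
For pure $Y$ it gives $zY=b_YR_\tau$ and $C^*Y=b_YR_0$. Also $\dim\operatorname{Hom}(z^2,R_0)=[(2+kX)^2:X]=kQ$.

Taking first $Y=C$ and then $Y$ pure, we obtain
$$(\eta_0\eta_\tau^2)^{k^2}=\langle\tau,\tau\rangle^{k^2},\qquad \theta_Y^{kb_YQ}=(\eta_0\eta_\tau^2)^{kb_Y}.$$
Since $k$ is odd, the case $\tau=0$ gives $[\eta_0]=1$. Therefore
$$[\eta_\tau]^2=[\langle\tau,\tau\rangle],\qquad [\theta_Y]^{b_YQ}=[\langle\tau,\tau\rangle]^{b_Y}\quad(Y\text{ pure of charge }\tau). \tag{11}$$

**Step 4. Splitting $\Sigma$.** The even charges contribute
$$\frac12\Big(\sum_{g\in G}\langle g,g\rangle^2\Big)\sum_{Y\text{ of charge }0}w_Y^2\theta_Y^2. \tag{12}$$
In odd charge, only pure objects have $w_Y\neq0$. Their total contribution vanishes if the following holds:

$(*)$ For every pure $Y$ of odd charge, $[\theta_Y]$ has order at least 32.

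Indeed, for $j\ge5$ choose $u\equiv1\pmod {M'}$ with $u^2\equiv1+2^{j-2}\pmod{2^j}$. Then $\sigma_u$ permutes the odd-charge objects for which $[\theta_Y]$ has order $2^j$. It preserves $w_Y^2$ and negates $\theta_Y^2$.

**Step 5. The case $|P|\ge8$.** Here $v(Q)=2$. For pure $Y$, equation (10) shows that $2Q/b_Y^2$ is an integer, so $v(b_Y)\le1$. By (11), $[\theta_Y]$ has order $4|P|$ in odd charge, which proves $(*)$. In charge zero, (11) gives $[\theta_Y]^8=1$.

Let $\mathbb K$ be the field generated by $i$ and all roots of unity of odd order. The last sum in (12) lies in $\mathbb K$. The quadratic Gauss sum in (12) lies in $\sqrt{2|P|}\,\mathbb K$, and hence so does $\Sigma$. By (2), $\Sigma$ also lies in $\sqrt{|P|}\,\mathbb K$. Since $\sqrt2\notin\mathbb K$, we get $\Sigma=0$.

**Step 6. The case $|P|=4$.** Here the Gauss sum in (12) is zero, so it suffices to prove $(*)$. Note that $8\mid Q$. Let $\tau$ generate $P$.

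*Some pure object of odd charge satisfies the bound in $(*)$.* Otherwise (11) forces $4\mid b_Y$ for all pure $Y$ of charge $\tau$, and these objects contribute trivially to $[\eta_\tau]^2$. The other objects contribute $\prod_{h\in G}[\langle h,\tau-h\rangle]^{k^2}$. This equals 1, because $\sum_{x=0}^3x(1-x)=-8$. But $\langle\tau,\tau\rangle$ has order 4, contradicting (11).

*Every value of $[\theta_Y]$ on pure objects of odd charge occurs on such an object in $\mathcal B$.* Let $J$ be the projection onto odd charges, so that $1-2J=W_{(1,0)}(A_{g_0})$. The matrix $T_{\rm odd}$ commutes with $J$ and with multiplication by $A_{g_0}$. Hence $L_{\rm odd}$ commutes with $J$, and so does all of $\Gamma_{\rm odd}$. If the value $\mu$ occurs, then $J\Pi_\mu Sy\ne0$ by (1). Thus $J\Pi_\mu S_2y\ne0$, and $S_2y$ lies in $\mathcal V$.

It remains to show that the pure odd-charge objects in $\mathcal B$ lie in a single orbit under Galois conjugation and tensoring with the $A_g$. Both operations preserve the bound in $(*)$.

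Let $\mathcal O$ be the charge-zero part of $K\otimes\mathbb Z_2$, modulo $\mathbf 1+A_{g_0}$ and torsion. Representatives of the free $A_{g_0}$-orbits of simple objects form a basis. The linear form $t(V)=[V:\mathbf 1]-[V:A_{g_0}]$ satisfies $t(YY'^*)=\delta_{Y,Y'}$ on this basis. So $\mathcal O$ is a self-dual order.

Each simple $r$ of odd charge gives a character $\lambda_r$ of $\mathcal O$. Let $C=C_{0,\tau}$. By (9), $C\in\mathcal B$ and $\lambda_C$ is $\mathbb Z_2$-valued on $\mathcal O$. Let $\mathcal A$ be the local factor of $\mathcal O$ supporting $\lambda_C$. It supports $\lambda_r$ for every odd-charge $r\in\mathcal B$.

Let $e_C\in\mathcal A\otimes\mathbb Q$ be the idempotent of $\lambda_C$. By (10), the sum of $\lambda_C(Y)Y^*$ over the basis equals $\frac n2e_C$. Thus $2e_C\in\mathcal A$. Put $\mathcal A'=(1-e_C)\mathcal A$ and $\mathfrak m=\mathcal A\cap\mathcal A'$. Then
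$$\mathcal A'/\mathfrak m\cong e_C\mathcal A/(\mathcal A\cap e_C\mathcal A)=\mathbb F_2,$$
so $\mathfrak m$ is the maximal ideal of $\mathcal A'$. By self-duality, $\mathfrak m$ is also the dual lattice of $\mathcal A'$. So any $x\in\mathcal A'\otimes\mathbb Q$ with $x\mathfrak m\subset\mathfrak m$ lies in $\mathcal A'$.

Choose $x\notin\mathcal A'$ with $x\mathfrak m\subset\mathcal A'$. Then $x\mathfrak m=\mathcal A'$. Hence $\mathfrak m$ is principal and $\mathcal A'$ is a discrete valuation ring. All its characters are therefore Galois conjugate. By (10), two simple objects with the same character on $\mathcal O$ differ by some $A_g$. This proves the orbit statement, and hence $(*)$. ∎

## 7. Proof of Theorem 2

We de-equivariantize a Radchenko–Wheeler category by a Klein four-group. The operation is Izumi's twisted de-equivariantization [Iz, §12], which relates $(\mathbb Z/2)^2\times\mathbb Z/3+12$ to $\mathbb Z/3+6$.

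We use the following result [RW, Theorem 2 and §5]. Let $\gamma\in SL_2(\mathbb Z)$ have positive lower left entry and trace $N+2>2$. The group $G_\gamma=\mathbb Z^2/\mathbb Z^2(\gamma-1)$ has order $N$ and carries the bicharacter
$$\langle u;u'\rangle=\exp\big(2\pi i\det(u\gamma-u,\,u')/N\big).$$
Izumi's construction with this bicharacter yields a fusion category $\mathcal D$ of type $G_\gamma+N$. In that construction the bicharacter is, up to inversion, the associator of $(g,X,h)$. That is, for any isomorphisms $l_g:g\otimes X\to X$ and $r_h:X\otimes h\to X$,
$$r_h(l_g\otimes1)=\langle g;h\rangle^{\pm1}\,l_g(1\otimes r_h). \tag{13}$$

**Choice of $\gamma$.** Write $G=\mathbb Z/a\times\mathbb Z/b$ with $a\mid b$ and $n=ab\equiv3\pmod4$. Then $b/a\equiv3\pmod 4$, so $q=(2b+1-b/a)/2$ is even. Put
$$\Omega=\begin{pmatrix}2b+1&-q\\2&-1\end{pmatrix},\qquad\gamma=1+2a\Omega.$$
We have $\operatorname{tr}\Omega=2b$ and $\det\Omega=-b/a$. Hence $\det\gamma=1$ and $N=4n$. Since $\Omega$ has an entry $-1$,
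$$G_\gamma\cong\mathbb Z/2a\times\mathbb Z/2b\cong P\times G,\qquad P=(\mathbb Z/2)^2.$$
The elements of $P$ are represented by $u=ax\Omega$ with $x\in\mathbb Z^2$. Since $\Omega$ is the identity modulo 2,
$$\langle u;u\rangle=(-1)^{a\det(x\Omega,\,x)}=1 .$$

**A Tannakian subcategory.** The category $\mathcal D$ has $k=1$. By Section 2, each $g\in G_\gamma$ therefore has a unique invertible lift $A_g$ to the center. Let $c_{g,-}$ be its half-braiding, so that $c_{g,g}$ is a scalar. Naturality with respect to $r_g$ gives
$$c_{g,g}\,(r_gc_{g,X}\otimes1)=c_{g,X}(1\otimes r_g).$$
Compose with $r_g$ and apply (13) with $l_g=r_gc_{g,X}$. This gives $c_{g,g}=\langle g;g\rangle^{\mp1}$, which equals 1 for $g\in P$. So the $A_g$ with $g\in P$ generate a Tannakian subcategory $\operatorname{Rep}(\widehat P)$ of the center, and it embeds in $\mathcal D$.

**De-equivariantization.** Let $\mathcal D'$ be the corresponding de-equivariantization [ENO, §2]. It is a fusion category with a surjective tensor functor $\Phi:\mathcal D\to\mathcal D'$, and
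$$\operatorname{Hom}(\Phi V,\Phi V')\cong\bigoplus_{g\in P}\operatorname{Hom}(V,g\otimes V').$$
The images of the invertible objects form the group $G_\gamma/P\cong G$.

The algebra $\operatorname{End}(\Phi X)$ has dimension 4, and $\widehat P$ permutes the simple summands of $\Phi X$ transitively. So $\Phi X$ is either twice a simple object, or a sum of four simple objects of Frobenius–Perron dimension $t=\operatorname{FPdim}(X)/4$. The second case is impossible: $t$ satisfies $t^2-nt=n/4$ with $n$ odd, so it is not an algebraic integer.

Hence $\Phi X=2X'$ with $X'$ simple, and the simple objects of $\mathcal D'$ are $G\cup\{X'\}$. Applying $\Phi$ to $X^2=\sum_{g\in G_\gamma}g+4nX$ gives
$$X'^2=\sum_{g\in G}g+2nX'.$$
Thus $\mathcal D'$ has type $G+2n$. ∎
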